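\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\hg}[5]{{}_{#1}F_{#2}\left[\left.\begin{matrix}#3\\#4\end{matrix}\,\right|#5\right]}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Regulator formulas for the Hesse cubic curves]{A short proof of the regulator formulas for the Hesse cubic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19F27, 33C20, 33C70}
\keywords{Regulators, Hypergeometric functions, Monodromy}

\begin{document}

\begin{abstract}
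We give a short proof of Nemoto's hypergeometric formulas for the regulators of four elements in the motivic cohomology of the Hesse cubic curves.
The constant terms, originally taken from the regulator of the Fermat curve, are obtained from a symmetry of order three and one loop around infinity.
\end{abstract}

\maketitle

\section{Introduction}

The conjectures of Bloch \cite{Bloch} and Beilinson \cite{Beilinson} relate the value at $2$ of the $L$-function of an elliptic curve to regulators of elements in its $K_2$.
Explicit formulas for such regulators often involve hypergeometric functions, as in the work of Otsubo \cite{Otsubo} on Fermat curves and of Asakura \cite{A} on hypergeometric fibrations.
Nemoto \cite{N} obtained formulas of this kind for the Hesse cubic curves, and the purpose of this paper is to prove them more simply.

Put $\zeta=e^{2\pi i/3}$, $\sqrt{-3}=\zeta-\zeta^2$, $\mu_3=\{1,\zeta,\zeta^2\}$ and $S=\C\setminus\mu_3$.
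For $t\in S$, the projective cubic $X_t$ with affine equation
\begin{equation}\label{hesse}
x^3+y^3+1=3txy
\end{equation}
is smooth. With $\Q(2)=(2\pi i)^2\Q$, its regulator is a map
$$r_{\D}\colon H^2_{\mathscr{M}}(X_t,\Q(2))\to \operatorname{Hom}(H_1(X_t(\C),\Z),\C/\Q(2)).$$
The elements in question, constructed in \cite{N} following Dokchitser, de Jeu and Zagier \cite{DJZ}, are
\begin{align*}
\xi(\zeta)_t&=\left\{-\frac{t+x+y}{x+\zeta^2y+\zeta t},\ -\frac{\zeta^2t+x+\zeta y}{t+x+y}\right\},\\
\xi(\rho z)_t&=\left\{-\frac{t+x+y}{z+x+z^2ty},\ -\frac{z^2+tx+zy}{t+x+y}\right\}\quad(z\in\mu_3).
\end{align*}
Besides the usual series ${}_2F_1$ and ${}_3F_2$, we need the Kamp\'e de F\'eriet series
$$F^{1;2;1}_{1;1;0}\left[\left.\begin{matrix}a\\c\end{matrix};\begin{matrix}b_1,b_2\\d\end{matrix};\begin{matrix}b'\\-\end{matrix}\,\right|x,y\right]
=\sum_{m,n\ge0}\frac{(a)_{m+n}(b_1)_m(b_2)_m(b')_n}{(c)_{m+n}(d)_m}\frac{x^my^n}{m!\,n!},$$
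where $(a)_n=\Gamma(a+n)/\Gamma(a)$. Write $B_a=\Gamma(a)^2/\Gamma(2a)$. For $j,k\in\{1,2\}$ and $z\in\mu_3$, define
\begin{align*}
H_k(t)&=\frac1kB_{\frac k3}\,t^k\,\hg32{\frac k3,\frac k3,\frac k3}{\frac k3+1,\frac{2k}3}{t^3},\qquad
C_k=\frac3kB_{\frac k3}\,\hg32{\frac k3,\frac k3,1}{\frac k3+1,\frac{2k}3}{1},\\
J_{j,k}(t)&=\frac3{j+k}B_{\frac k3}\,t^{j+k}\,
F^{1;2;1}_{1;1;0}\left[\left.\begin{matrix}\frac{j+k}3\\ \frac{j+k}3+1\end{matrix};\begin{matrix}\frac k3,\frac k3\\ \frac{2k}3\end{matrix};\begin{matrix}1\\-\end{matrix}\,\right|t^3,t^3\right],\\
K_{k,z}(t)&=-zJ_{1,k}(t)+z^2J_{2,k}(t).
\end{align*}
Let $\{B,A\}$ be the basis of $H_1(X_t(\C),\Z)$ used in \cite{N} (see Section 2).

\begin{thm}[Nemoto {\cite[Theorem 1.1]{N}}]\label{main}
Put $s=-t(1-t^3)^{-1/3}$. The following identities of multivalued functions on $S$ hold modulo $\Q(2)$.
\begin{enumerate}
\item We have
\begin{align*}
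r_{\D}(\xi(\zeta)_t)(A)&=-9\zeta^2H_1(s)+9\zeta H_2(s),\\
r_{\D}(\xi(\zeta)_t)(B)&=-3\zeta(1-\zeta)\left(H_1(s)+H_2(s)\right).
\end{align*}
\item If $z\in\mu_3$, then
\begin{align*}
r_{\D}(\xi(\rho z)_t)(A)&=-(1-\zeta)\left(H_1(t)+K_{1,z^2}(t)\right)+(1-\zeta^2)\left(H_2(t)+K_{2,z^2}(t)\right)\\
&\quad-z(1-\zeta)C_1-z^2(1-\zeta^2)C_2,\\
r_{\D}(\xi(\rho z)_t)(B)&=H_1(t)+K_{1,z^2}(t)-H_2(t)-K_{2,z^2}(t)+zC_1+z^2C_2.
\end{align*}
\end{enumerate}
\end{thm}

Here the functions are given near $t=0$ by their power series, and functions and cycles are continued along the same path.
In the arXiv version of \cite{N}, the first formula of (ii) has $K_{2,z}$ in place of $K_{2,z^2}$. This is a misprint (Remark \ref{misprint}).

Like Nemoto, we express the derivative of the regulator in $t$ through the periods computed by Matsumoto, Terasoma and Yamazaki \cite{MTY}, and integrate term by term.
The difficulty is then the value at $t=0$.
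To find it, Nemoto compares $\xi(\rho z)_0$ with Ross's element on the Fermat cubic and applies Otsubo's regulator theorem \cite[Theorem 4.14]{Otsubo}.
That route also requires the periods of a differential of the second kind, the action of $S_3$ on de Rham cohomology, and a reduction of Appell's $F_3$ to ${}_3F_2$.
For (i), he further uses a vanishing result of Ross and a reduction formula for Kamp\'e de F\'eriet functions.

We need none of these, because the derivative already determines the value at $t=0$.
A loop around $t=\infty$ adds a vanishing cycle to $B$, so the integral of the derivative along the loop is the regulator on that cycle.
A symmetry of order three gives all the other cycles.
The constants $C_k$ arise as the integrals over $(-\infty,0]$ of the very forms whose primitives are $J_{2,1}$ and $J_{1,2}$.
Apart from the definition of the regulator and the periods of the holomorphic form, we quote only three textbook formulas for ${}_2F_1$.

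The underlying principle, that a higher normal function is determined by its singularities when there is no fixed part, is well known; see Golyshev--Kerr \cite[Section 5]{GK}.
It is also common to normalize a regulator at a cusp.
Graham, Horawa, Lack and Luo \cite{GHLL} do so for the real regulator on the universal elliptic curve over $Y(N)$, using Bloch's elliptic dilogarithm and Eisenstein series; for the hypergeometric expressions when $N=3$ they apply \cite{N}.
Lemma \ref{variation} is an integrated form of \cite[Proposition 3.1]{A}, and we include its proof.
The automorphisms in Section 3 belong to the classical Hessian group (cf.\ \cite{AD}).

\section{Periods of the Hesse cubic curve}

Let $\omega_t=dy/(x^2-ty)$ be the holomorphic form on $X_t$. For $k=1,2$, put
$$F_k(w)=B_{\frac k3}\,\hg21{\frac k3,\frac k3}{\frac{2k}3}{w},\qquad P_k(t)=t^{k-1}F_k(t^3).$$
The basis $\{B,A\}$ is constructed in \cite{MTY} at $t=2^{-1/3}$, and we move it to $t=0$ along the real axis.
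We use only its periods, which characterize it.

\begin{thm}[{\cite[Theorem 1]{MTY}}]
We have
$$\int_B\omega_t=P_1(t)-P_2(t),\qquad \int_A\omega_t=(\zeta-1)P_1(t)-(\zeta^2-1)P_2(t).$$
\end{thm}

In particular, $P_1$ and $P_2$ continue along every path in $S$.
Let $c\mapsto\gamma_c$ be the $\Q$-linear isomorphism $\Q(\zeta)\to H_1(X_0(\C),\Q)$ with $\gamma_1=B$ and $\gamma_{\zeta-1}=A$. Then
\begin{equation}\label{period}
\Pi_c(t):=\int_{\gamma_c}\omega_t=cP_1(t)-\bar cP_2(t),\qquad \Pi_c(0)=cB_{\frac13}.
\end{equation}

The three formulas that we quote are Pfaff's transformation, the logarithmic expansion at $w=1$, and Gauss's sum \cite[15.3.4, 15.3.10, 15.1.20]{AS}. We use them in the forms
\begin{gather}
F_k(t^3)=(1-t^3)^{-k/3}F_k(s^3),\qquad 1-s^3=(1-t^3)^{-1},\label{pfaff}\\
F_k(w)=-g_k(w)\log(1-w)+h_k(w),\label{log}\\
\hg21{a,a}{a+1}{1}=\Gamma(1+a)\Gamma(1-a)\quad(0<a<1),\label{gauss}
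\end{gather}
where $g_k$ and $h_k$ are holomorphic at $w=1$, and $g_k(1)=1$.

\begin{lem}\label{integrals}
Let $j,k\in\{1,2\}$.
\begin{enumerate}
\item The functions $H_k(t)$, $J_{j,k}(t)$ and $(-1)^kH_k(s)$ are, respectively, the primitives vanishing at $t=0$ of
$$P_k(t)\,dt,\qquad \frac{3t^jP_k(t)}{1-t^3}\,dt,\qquad \frac{P_k(t)}{1-t^3}\,dt.$$
\item We have
$$\int_{-\infty}^0\frac{3t^jP_k(t)}{1-t^3}\,dt=\begin{cases}C_k&(j\ne k),\\ -4\pi^2/3&(j=k).\end{cases}$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) For the first two, integrate the power series and use $(a)_n/(a+1)_n=a/(a+n)$.
For the third, \eqref{pfaff} says that $tP_k(t)=(-1)^ksP_k(s)$. Multiply this by $dt/(t(1-t^3))=ds/s$.

(ii) Substitute $w=s^3$, so that $t=-(w/(1-w))^{1/3}$ and $3t^2dt/(1-t^3)=-dw/(1-w)$.
By \eqref{pfaff}, the integral is $(-1)^{j+k-1}$ times
$$\int_0^1w^{\frac{j+k}3-1}(1-w)^{-\frac j3}F_k(w)\,dw
=B_{\frac k3}\frac{\Gamma(\frac{j+k}3)\Gamma(1-\frac j3)}{\Gamma(1+\frac k3)}\,\hg32{\frac k3,\frac k3,\frac{j+k}3}{\frac k3+1,\frac{2k}3}{1}.$$
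Here the series $F_k$, whose terms are positive, was integrated by the beta integral.
If $j\ne k$, then $j+k=3$ and the right side is $C_k$.
If $j=k$, the ${}_3F_2$ is the sum \eqref{gauss} with $a=k/3$, and the right side is $\Gamma(\frac13)^2\Gamma(\frac23)^2=4\pi^2/3$.
\end{proof}

For $R>1$, let $\ell_R$ be the loop that runs from $0$ to $-R$ along the real axis, goes once counterclockwise around $|t|=R$, and returns to $0$ along the real axis.
Its homotopy class in $S$ does not depend on $R$.

\begin{lem}\label{monodromy}
The loop $\ell_R$ carries $\gamma_1$ to $\gamma_1+\gamma_\delta$, where $\delta$ is a non-zero rational multiple of $\sqrt{-3}$.
On the circular part of $\ell_R$, we have $\Pi_1(t)=O(R^{-1}\log R)$ as $R\to\infty$.
\end{lem}

\begin{proof}
Continue $P_k$ along the negative real axis. By \eqref{pfaff} and \eqref{log},
$(-1)^ktP_k(t)=\alpha_k\log(-t)+\beta_k$, where $\alpha_k,\beta_k$ are holomorphic at $t=\infty$ and $\alpha_k(\infty)=3$. Hence
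\begin{equation}\label{infinity}
-t\,\Pi_c(t)=(c\alpha_1+\bar c\alpha_2)\log(-t)+c\beta_1+\bar c\beta_2,
\end{equation}
which gives the estimate.
Define $\delta\in\Q(\zeta)$ by the condition that $\ell_R$ carries $\gamma_1$ to $\gamma_1+\gamma_\delta$.
One turn adds $2\pi i$ to $\log(-t)$, so $-t\,\Pi_\delta(t)=2\pi i(\alpha_1+\alpha_2)$.
This has a finite non-zero limit as $t\to-\infty$. Comparing with \eqref{infinity} for $c=\delta$, we get $\delta+\bar\delta=0$ and $\delta\ne0$.
\end{proof}

\section{Elements in motivic cohomology}

\subsection{The symbols and their symmetry}
The group $H^2_{\mathscr{M}}(X_t,\Q(2))$ is the kernel of the tame symbols on $K_2(\C(X_t))\otimes\Q$.
The three linear forms in each of our symbols define the tangents at three flexes.
At each of these flexes the quotient of the other two forms is a root of unity, so the tame symbols are torsion.

We drop the subscript $t$ to denote the same symbols on the surface $X$ defined by \eqref{hesse} in the coordinates $(t,x,y)$.
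Since coefficients are rational, multiplying an entry by a root of unity does not change a symbol.
For $z\in\mu_3$, let $\sigma_z$ be the automorphism $(t,x,y)\mapsto(z^2t,z^2x,z^2y)$ of $X$. It preserves $X_0$, and
\begin{equation}\label{symmetry}
\sigma_z^*\xi(\zeta)=\xi(\zeta),\qquad \sigma_z^*\xi(\rho)=\xi(\rho z),\qquad \sigma_{z*}\gamma_c=\gamma_{zc}\ \text{ on }X_0.
\end{equation}
The first two identities follow by substitution, and the third from $\sigma_z^*\omega_0=z\omega_0$ and \eqref{period}.

\subsection{The dlog map}
Put $\dlog\{f,g\}=\frac{df}f\wedge\frac{dg}g$ and $\Theta=dt\wedge dy/(x^2-ty)$. Differentiating \eqref{hesse} gives
\begin{equation}\label{forms}
dx\wedge dy=xy\,\Theta,\qquad dy\wedge dt=(ty-x^2)\Theta,\qquad dt\wedge dx=(tx-y^2)\Theta.
\end{equation}
The next formulas are those of \cite[Section 3.3]{N}. We derive all of them from one determinant.

\begin{ppn}\label{dlog}
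For $z\in\mu_3$,
$$\dlog\xi(\zeta)=\frac{3\sqrt{-3}}{1-t^3}\,\Theta,\qquad
\dlog\xi(\rho z)=\left(1+\frac{3zt^2-3z^2t}{1-t^3}\right)\Theta.$$
\end{ppn}

\begin{proof}
For a triple of functions $v=(v_0,v_1,v_2)$, put $\langle v\rangle=\{v_0/v_2,v_1/v_0\}$.
This symbol changes sign when $v_1$ and $v_2$ are exchanged, and
$$\dlog\langle v\rangle=\frac{N(v)}{v_0v_1v_2},\qquad N(v)=v_0\,dv_1\wedge dv_2+v_1\,dv_2\wedge dv_0+v_2\,dv_0\wedge dv_1.$$
The linear map $v\mapsto\hat v$ given by $\hat v_j=v_0+\zeta^jv_1+\zeta^{2j}v_2$ multiplies $N$ by its determinant $-3\sqrt{-3}$. Therefore
\begin{equation}\label{fourier}
\dlog\langle\hat v\rangle=\frac{-3\sqrt{-3}\,N(v)}{v_0^3+v_1^3+v_2^3-3v_0v_1v_2}.
\end{equation}
For $v=(t,x,y)$ we have $\langle\hat v\rangle=\xi(\zeta)$. The denominator is $t^3-1$, and $N(v)=(3txy-x^3-y^3)\Theta=\Theta$ by \eqref{forms}. This is the first formula.

Next take $v=(1,x,y)$ and $p=\hat v$. Then $p_0p_1p_2=3(t-1)xy$ and $p_0^3+p_1^3+p_2^3=9(t+2)xy$, so
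$$\Phi(t,x,y)=(t',x',y')=\left(\frac{t+2}{t-1},\frac{p_1}{p_0},\frac{p_2}{p_0}\right)$$
is a birational map from $X$ to itself. Since $\Theta=\dlog\langle1,x,y\rangle$, formula \eqref{fourier} gives
$$\Phi^*\Theta=\dlog\langle p\rangle=\frac{\sqrt{-3}}{1-t}\,\Theta.$$
From $\hat p=3(1,y,x)$ and $t'-1=3/(t-1)$, the transform of the triple $(t',x',y')$ is
$$\frac{3}{(t-1)p_0}\,(t+x+y,\ 1+x+ty,\ 1+tx+y).$$
Hence $\Phi^*\xi(\zeta)=-\xi(\rho)$. As $1-t'^3=9(1+t+t^2)/(1-t)^3$, we obtain
$$\dlog\xi(\rho)=-\frac{3\sqrt{-3}}{1-t'^3}\cdot\frac{\sqrt{-3}}{1-t}\,\Theta=\frac{(1-t)^3}{1-t^3}\,\Theta.$$
This is the second formula for $z=1$. For general $z$, apply $\sigma_z^*$, which fixes $\Theta$.
\end{proof}

\section{Computation of regulators}

\subsection{Variation along a path}
On a loop $\gamma$ with base point $o$ that avoids the zeros and poles of $f$ and $g$, the regulator is given by
\begin{equation}\label{regulator}
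r_{\D}(\{f,g\})(\gamma)=\int_\gamma\log f\,\frac{dg}g-\log g(o)\int_\gamma\frac{df}f\pmod{\Q(2)},
\end{equation}
where $\log f$ is continued along $\gamma$ \cite[Lemma 1.3.1]{Beilinson}.
It extends $\Q$-linearly to rational homology classes, and $r_{\D}(\sigma^*\xi)(\gamma)=r_{\D}(\xi)(\sigma_*\gamma)$ for an isomorphism $\sigma$.
Below, $\equiv$ means equality modulo $\Q(2)$.

\begin{lem}\label{variation}
Let $\xi$ be a linear combination of our four symbols, with $\dlog\xi=\phi(t)\Theta$.
Let $\ell$ be a piecewise smooth path in $S$ from $t_0$ to $t_1$, along which a homology class $\gamma$ is transported from $\gamma'$ to $\gamma''$. Then
$$r_{\D}(\xi_{t_1})(\gamma'')-r_{\D}(\xi_{t_0})(\gamma')\equiv\int_\ell\phi(t)\left(\int_\gamma\omega_t\right)dt.$$
\end{lem}

\begin{proof}
Both sides are additive in $\xi$, $\gamma$ and $\ell$.
So we may assume that $\xi=\{f,g\}$, and that $\gamma$ is represented by a smooth family of loops avoiding the zeros and poles of $f$ and $g$.
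Parametrize the family by $(\tau,\theta)\in[0,1]^2$, with $\tau$ along $\ell$ and $\theta$ along the loops, and choose smooth logarithms $U$, $V$ of $f$, $g$ on the square.
The differences $m=U(\tau,1)-U(\tau,0)$ and $V(\tau,1)-V(\tau,0)$ lie in $2\pi i\Z$, hence are constant.
The right side of \eqref{regulator} is $r(\tau)=\int_0^1UV_\theta\,d\theta-mV(\tau,0)$, and integration by parts gives
$$r'(\tau)=\int_0^1(U_\tau V_\theta-U_\theta V_\tau)\,d\theta.$$
Thus $r(1)-r(0)$ is the integral of $dU\wedge dV=\phi(t)\,dt\wedge\omega_t$ over the square.
\end{proof}

\subsection{The constant terms}

\begin{ppn}\label{constant}
For $c\in\Q(\zeta)$ and $z\in\mu_3$,
$$r_{\D}(\xi(\zeta)_0)(\gamma_c)\equiv0,\qquad r_{\D}(\xi(\rho z)_0)(\gamma_c)\equiv zc\,C_1+z^2\bar c\,C_2.$$
\end{ppn}

\begin{proof}
By \eqref{symmetry}, $r_{\D}(\xi(\zeta)_0)$ vanishes on every $\gamma_{\zeta c}-\gamma_c=\gamma_{(\zeta-1)c}$, hence on every class.

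Put $L(c)=r_{\D}(\xi(\rho)_0)(\gamma_c)$. By \eqref{symmetry} we have $r_{\D}(\xi(\rho z)_0)(\gamma_c)=L(zc)$, so it suffices to prove
\begin{equation}\label{goal}
L(c)\equiv c\,C_1+\bar c\,C_2.
\end{equation}
Let $z\in\{\zeta,\zeta^2\}$ and $\xi=\xi(\rho z)-\xi(\rho)$. By Proposition \ref{dlog}, $\dlog\xi=\phi(t)\Theta$ with
$$\phi(t)=\frac{3(z-1)t^2-3(\bar z-1)t}{1-t^3}.$$
Apply Lemma \ref{variation} to $\xi$, the class $\gamma_1$ and the loop $\ell_R$.
By Lemma \ref{monodromy}, the period is $\Pi_1$ on the outgoing segment and $\Pi_1+\Pi_\delta$ on the returning one. Hence
$$L((z-1)\delta)=r_{\D}(\xi_0)(\gamma_\delta)\equiv\int_{\ell_R}\phi\,\Pi_1\,dt
=\int_{-R}^0\phi\,\Pi_\delta\,dt+\int_{|t|=R}\phi\,\Pi_1\,dt.$$
By Cauchy's theorem, the integral over $\ell_R$ is independent of $R$ as a complex number, so we may compute it by letting $R\to\infty$.
On the circle $\phi=O(R^{-1})$, so the last integral is $O(R^{-1}\log R)$ and tends to $0$.
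Since $\bar\delta=-\delta$, we have $\Pi_\delta=\delta(P_1+P_2)$. With $c=(z-1)\delta$, Lemma \ref{integrals} (ii) now gives
\begin{align*}
L(c)&\equiv\delta(z-1)\left(C_1-\frac{4\pi^2}3\right)-\delta(\bar z-1)\left(C_2-\frac{4\pi^2}3\right)\\
&=c\,C_1+\bar c\,C_2-\frac{4\pi^2}3\,\delta(z-\bar z).
\end{align*}
The last term lies in $\Q(2)$, because $\delta$ and $z-\bar z$ are rational multiples of $\sqrt{-3}$.
So \eqref{goal} holds for $c=(\zeta-1)\delta$ and $c=(\zeta^2-1)\delta$.
These form a $\Q$-basis of $\Q(\zeta)$, and both sides of \eqref{goal} are $\Q$-linear.
\end{proof}

\subsection{Regulator formulas}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{variation} to $\gamma_c$ and any path from $0$ to $t$.
The integrands are given by \eqref{period} and Proposition \ref{dlog}, their primitives by Lemma \ref{integrals} (i), and the initial values by Proposition \ref{constant}. We obtain
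\begin{align*}
r_{\D}(\xi(\zeta)_t)(\gamma_c)&\equiv-3\sqrt{-3}\left(cH_1(s)+\bar cH_2(s)\right),\\
r_{\D}(\xi(\rho z)_t)(\gamma_c)&\equiv c\left(H_1(t)+K_{1,z^2}(t)+zC_1\right)-\bar c\left(H_2(t)+K_{2,z^2}(t)-z^2C_2\right).
\end{align*}
Take $c=\zeta-1$ for $A$ and $c=1$ for $B$.
Since $\sqrt{-3}=\zeta(1-\zeta)$, $\sqrt{-3}\,(\zeta-1)=3\zeta^2$ and $\sqrt{-3}\,(\zeta^2-1)=-3\zeta$, these are the four formulas of the theorem.
\end{proof}

\begin{rmk}\label{misprint}
For $z\ne1$, the function $K_{2,z}-K_{2,z^2}=(z^2-z)(J_{1,2}+J_{2,2})$ is not constant.
Hence the first formula of Theorem \ref{main} (ii) cannot hold with $K_{2,z}$.
The period and dlog formulas in \cite{N} also lead to $K_{2,z^2}$.
\end{rmk}

\end{document}
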